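# Higher-order Cheeger inequalities for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda proved that a regular tracial quantum graph is connected if and only if its degree is a simple eigenvalue. Courtney, Ganesan and Wasilewski extended this characterization to irregular and non-tracial graphs. We prove a stable $k$-way version. If the Laplacian of a quantum graph has $(k-1)^2+1$ small eigenvalues, then there are $k$ orthogonal projections with small edge boundary. The constant is polynomial in $k$ and independent of the dimension. The index $(k-1)^2+1$ is optimal. Unlike for classical graphs, a polynomial loss in $k$ is unavoidable, however many small eigenvalues one assumes. We also prove a $k$-way inequality for the adjacency spectrum of arbitrary undirected quantum graphs, with a constant depending only on $k$.

## 1. Introduction

### 1.1 Setting

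A *quantum graph* $(B,\psi,A)$ consists of a finite-dimensional C\*-algebra $B$, a faithful state $\psi$ and a linear map $A:B\to B$, such that
$$\mathrm m\mathrm m^\dagger=\delta^2\,\mathrm{id},\qquad \mathrm m(A\otimes A)\mathrm m^\dagger=\delta^2A .$$
Here $\mathrm m$ is the multiplication of $B$. We call the graph *undirected* if $A$ preserves adjoints (hence is completely positive) and is self-adjoint for the KMS inner product. This is the setting of [CGW], and it includes the undirected graphs of [Ma]. The graph is *$d$-regular* if $A1=d1$, and *tracial* if $\psi$ is a trace.

Embed $B\subset M_n$ by the left regular representation. Write $\langle x,y\rangle=\operatorname{Tr}(x^*y)$. We use $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{\rm op}$ for the Hilbert–Schmidt, trace and operator norms. If $\psi=\operatorname{Tr}(Q\,\cdot)$ with $Q\in B$, the *KMS implementation* of $A$ is
$$T(x)=Q^{1/4}A(Q^{-1/4}xQ^{-1/4})Q^{1/4}.$$
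It is completely positive, self-adjoint and similar to $A$. For tracial graphs $T=A$.

Put $D=T(1)$ and $d_{\max}=\|D\|_{\rm op}$. The *Laplacian* is
$$\Delta(x)=\tfrac12(Dx+xD)-T(x).$$
For tracial graphs this is half of Matsuda's Laplacian. Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Delta$, and let $r=\mu_1\ge\mu_2\ge\cdots$ be those of $A$.

The *edge expansion* of a nonzero projection $p\in B$ and the *$k$-way expansion* of the graph are
$$\varphi(p)=\frac{\operatorname{Tr}\big((1-p)T(p)\big)}{\operatorname{Tr}p},\qquad \rho_k=\min_{p_1,\dots,p_k}\ \max_i\varphi(p_i).$$
The minimum is over nonzero, mutually orthogonal projections in $B$. The graph is disconnected exactly when $\rho_2=0$. For a tracial graph, $\rho_k=0$ exactly when there is a surjective homomorphism, in Matsuda's sense, onto the graph consisting of $k$ isolated loops.

### 1.2 Previous results

**Exact characterizations.** Matsuda [Ma] proved that a $d$-regular undirected tracial quantum graph is connected if and only if $d$ is a simple eigenvalue of $A$. He also proved that it has a bipartite component if and only if $-d$ is an eigenvalue (for $d>0$). Courtney, Ganesan and Wasilewski [CGW] extended the theory to irregular and non-tracial graphs, using Perron–Frobenius theory and the nullity of the Laplacian.

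**Two-way estimates.** Hastings [Has] proved $\lambda_2/2\le\rho_2\le\sqrt{2\lambda_2}$ for self-adjoint unital channels on $M_n$; see also [TKRWV]. A two-way inequality for general quantum graphs was announced by Junk, as reported in [BCV]. Wan and Wu [WW] proved a two-way inequality for KMS-symmetric semigroups, with constants depending on the condition number of $Q$.

**Classical graphs.** Lee, Oveis Gharan and Trevisan [LOT] proved that classical $d$-regular graphs satisfy $\rho_k\le Ck^2\sqrt{d\lambda_k}$ and $\rho_k\le C\sqrt{d\lambda_{2k}\log k}$. A recent preprint of Li [Li] gives $\rho_k\le C\sqrt{d\lambda_k\log(k+1)}$. These proofs use eigenvectors to embed the vertices in Euclidean space. Noncommuting eigenvectors give no such embedding.

To my knowledge, no dimension-free $k$-way inequality was known for quantum graphs or channels for any $k\ge3$.

### 1.3 New results

Throughout, $k\ge2$ and
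$$N=(k-1)^2+1\le\dim B .$$
This guarantees that $B$ contains $k$ nonzero orthogonal projections.

**Theorem A.** *Every undirected quantum graph satisfies*
$$\tfrac12\lambda_k\ \le\ \rho_k\ \le\ 2\cdot10^6\,k^{15}\sqrt{d_{\max}\,\lambda_{N}} .$$
*In particular, if the graph is tracial and $d$-regular, then*
$$\tfrac12(d-\mu_k)\le\rho_k\le 2\cdot10^6\,k^{15}\sqrt{d\,(d-\mu_N)} .$$

Matsuda's connectedness theorem is the case $k=2$ in which both sides vanish. The index $N$ has a simple explanation. The kernel of $\Delta$ is a \*-algebra, and a finite-dimensional C\*-algebra of dimension greater than $(k-1)^2$ has $k$ nonzero orthogonal projections. The new content is that this fact is stable, uniformly in the dimension and with no assumption of a spectral gap above $\lambda_N$.

**Theorem B (sharpness).**

1. *For every $k\ge2$ there is a regular undirected tracial quantum graph with $\lambda_{N-1}=0$ and $\rho_k>0$.*
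2. *For every $k\ge32$ and every $M\ge2$ there is a $d$-regular undirected tracial quantum graph, with $d>0$ and $\dim B\ge\max(M,N)$, such that*
$$\rho_k\ge d/4\qquad\text{and}\qquad\lambda_M\le10\,k^{-1/3}d .$$
*Hence $\rho_k\ge\frac1{13}k^{1/6}\sqrt{d\lambda_M}$.*

So the best constant in Theorem A is $k^{\Theta(1)}$. The logarithmic bounds of [LOT, Li] fail for quantum graphs for every choice of eigenvalue index. The square root is already optimal for classical cycles.

For irregular or non-tracial graphs, $\Delta$ need not equal $r-T$, so the adjacency spectrum needs a separate theorem. Let $r(p)$ be the largest eigenvalue of $x\mapsto pT(x)p$ on $pBp$. Classically this is the spectral radius of an induced subgraph. Put
$$\gamma_k=\min_{p_1,\dots,p_k}\ \max_i\,\big(r-r(p_i)\big),$$
again over nonzero orthogonal projections.

**Theorem C.** *Every undirected quantum graph satisfies*
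$$\tfrac12(r-\mu_k)\ \le\ \gamma_k\ \le\ (8k)^{13k}\,(r-\mu_N).$$

The constant depends neither on the dimension nor on the state. I do not know whether it can be made polynomial in $k$.

The proofs of Theorems A and C use only that $T$ is a self-adjoint completely positive map on a unital \*-subalgebra $B\subset M_n$. They therefore apply to all self-adjoint quantum channels. The lower bounds in both theorems follow by the classical argument. The upper bounds for $k\ge3$ and Theorem B(2) are the main new results. Section 6 treats bipartiteness: its spectral characterization is also stable, but it has no higher-order version.

## 2. Energy estimates

Call $L:B\to B$ *admissible* if it is positive semidefinite and has the form
$$L(x)=Wx+xW-T(x),\qquad W=W^*\in B .$$
Write $\mathcal E(x,y)=\langle x,Ly\rangle$ and $\mathcal E(x)=\mathcal E(x,x)$. Since $L$ commutes with the involution, $\mathcal E(x^*)=\mathcal E(x)$, and $L$ has an orthonormal eigenbasis of self-adjoint elements. Let $\nu_1\le\nu_2\le\cdots$ be its eigenvalues.

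The operator $r-T$ is admissible, and so is $\Delta$. To see the latter, let $z=\sum_\alpha z_\alpha P_\alpha$, with $z_\alpha$ real and $P_\alpha\in B$ projections summing to $1$. Put $w_{\alpha\beta}=\operatorname{Tr}(P_\alpha T(P_\beta))=w_{\beta\alpha}\ge0$. Then
$$\langle z,\Delta z\rangle=\tfrac12\sum_{\alpha,\beta}w_{\alpha\beta}(z_\alpha-z_\beta)^2\ge0. \tag{2.1}$$

For a rectangular matrix $X$ over $B$, put $|X|=(X^*X)^{1/2}$ and $\mathcal E(X)=\sum_{i,j}\mathcal E(X_{ij})$. For self-adjoint $X$, write $X_\pm$ for its positive and negative parts. The next lemma combines the noncommutative Beurling–Deny inequality (cf. [DL]) and the Araki–Yamagami inequality [AY].

**Lemma 2.1.** *For self-adjoint matrices $X,X'$ over $B$,*
$$\mathcal E(X_+)+\mathcal E(X_-)\le\mathcal E(X),\qquad \|X_+-X'_+\|^2+\|X_--X'_-\|^2\le\|X-X'\|^2 .$$
*For rectangular matrices $X,X'$ over $B$,*
$$\mathcal E(|X|)+\mathcal E(|X^*|)\le2\mathcal E(X),\qquad \big\||X|-|X'|\big\|^2+\big\||X^*|-|X'^*|\big\|^2\le2\|X-X'\|^2 .$$

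*Proof.* If $Y,Z\ge0$ and $YZ=0$, then by complete positivity
$$\mathcal E(Y,Z)=-\operatorname{Tr}\big(Y(\mathrm{id}\otimes T)(Z)\big)\le0. \tag{2.2}$$
Hence $\mathcal E(|X|)\le\mathcal E(X_+)+\mathcal E(X_-)\le\mathcal E(X)$ for self-adjoint $X$.

Next put $U=X_+-X'_+$ and $V=X_--X'_-$. Then $\langle U,V\rangle=-\langle X_+,X'_-\rangle-\langle X'_+,X_-\rangle\le0$, so
$$\|U+V\|^2\le\|U\|^2+\|V\|^2\le\|U-V\|^2 .$$
For rectangular $X$, apply these inequalities to $\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$, whose absolute value is $|X^*|\oplus|X|$. ∎

Call a tuple $(z_i)$ in $B$ *disjoint* if all $z_i\ge0$ and $z_iz_j=0$ for $i\ne j$. Define
$$\Lambda_k(L)=\min\big\{\max_i\mathcal E(z_i):\ (z_1,\dots,z_k)\text{ disjoint},\ \|z_i\|=1\big\}.$$
The minimum of $\mathcal E$ on the unit sphere of $pBp$ is attained at a self-adjoint element. By Lemma 2.1 it is then attained at a positive one. Consequently $\gamma_k=\Lambda_k(r-T)$.

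**Lemma 2.2.** *Every admissible $L$ satisfies $\nu_k\le2\Lambda_k(L)$. Moreover,*
$$\Lambda_k(\Delta)\le\rho_k\le\sqrt{2d_{\max}\Lambda_k(\Delta)} .$$

*Proof.* For a disjoint tuple and real $c_i$, (2.2) gives
$$\mathcal E\Big(\sum c_iz_i\Big)+\mathcal E\Big(\sum|c_i|z_i\Big)\le2\sum c_i^2\,\mathcal E(z_i).$$
The first claim follows from the min–max principle.

Now let $L=\Delta$. Since $\varphi(p)=\mathcal E(p)/\|p\|^2$, we have $\Lambda_k(\Delta)\le\rho_k$. For the converse we use the usual level-set argument. Let $z\ge0$ be a unit vector, and put $q_u=1_{(u,\infty)}(z^2)$ for $u>0$. Then $\int_0^\infty\operatorname{Tr}q_u\,du=1$. By (2.1) and Cauchy–Schwarz,
$$\int_0^\infty\mathcal E(q_u)\,du=\tfrac12\sum w_{\alpha\beta}|z_\alpha^2-z_\beta^2|\le\mathcal E(z)^{1/2}\big(2\operatorname{Tr}(Dz^2)\big)^{1/2}\le\sqrt{2d_{\max}\mathcal E(z)} .$$
So some nonzero projection $q_u$ under the support of $z$ has $\varphi(q_u)\le\sqrt{2d_{\max}\mathcal E(z)}$. Apply this to each member of a disjoint tuple. ∎

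This proves the lower bounds in Theorems A and C.

## 3. Proof of Theorem A

We replace the classical spectral embedding by a single positive operator, a quadratic form in the eigenvectors. The following proposition does not involve $T$.

**Proposition 3.1.** *Let $x_1,\dots,x_N\in M_n$ be self-adjoint and orthonormal, and let $\varepsilon=(6400\,k^{13})^{-1}$. There is $G\in M_N$ with $\frac12I\le G\le\frac32I$ such that*
$$Y=\sum_{a,b}G_{ab}\,x_ax_b$$
*has the following property. Suppose that $P$ is the spectral projection of $Y$ for a union of at most $k-1$ disjoint intervals, each contained in some $[\sigma,(1+\varepsilon)\sigma]$ with $\sigma>0$. Then*
$$\operatorname{Tr}\big((1-P)Y\big)\ge\tfrac18 .$$

We choose $G$ so that every narrow spectral projection $p$ of $Y$ makes all $px_ax_bp$ nearly scalar. This is an approximate form of the Knill–Laflamme condition [KL]. A counting argument then shows that $k-1$ such projections can hold only about $(k-1)^2$ orthonormal operators.

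*Proof.* For $H\in M_N$ put $Y(H)=\sum H_{ab}x_ax_b$. This map is positive and satisfies $\operatorname{Tr}Y(H)=\operatorname{Tr}H$. Hence, for Hermitian $H$,
$$\|Y(H)\|_1\le\|H\|_1\le\sqrt N\,\|H\| .$$

**Step 1: choice of $G$.** For a Hermitian $Z\in M_n$, let $F_j(Z)$ be the sum of its $j$ largest eigenvalues. By Ky Fan's principle, $F_j(Z)$ is the maximum of $\operatorname{Tr}(PZ)$ over projections $P\in M_n$ of rank $j$. So $F_j$ is convex and $1$-Lipschitz for the trace norm.

Let $s_1\ge\dots\ge s_n\ge0$ be the eigenvalues of $Y(I)$. They sum to $N$. On Hermitian $N\times N$ matrices define
$$\Psi(H)=\sum_{j=1}^ns_jF_j(Y(H)).$$
This function is $N^{3/2}$-Lipschitz. Let $G$ maximize $\Psi(H)-2N^{3/2}\|H-I\|^2$.

Comparing with $H=I$ gives $\|G-I\|\le\frac12$. Thus $\frac12I\le G\le\frac32I$, and $Y=Y(G)$ satisfies
$$\tfrac12Y(I)\le Y\le\tfrac32Y(I). \tag{3.1}$$
Comparing with $G\pm H$ gives, for all Hermitian $H$,
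$$\Psi(G+H)+\Psi(G-H)-2\Psi(G)\le4N^{3/2}\|H\|^2. \tag{3.2}$$

**Step 2: compressions are nearly scalar.** Let $J\subset[\sigma,(1+\varepsilon)\sigma]$ be an interval with $p=1_J(Y)\ne0$, and put $t=\operatorname{Tr}p$. Let $H$ be Hermitian with $\|H\|=1$, and put $w=Y(H)$. We claim that
$$V:=\Big\|pwp-\frac{\operatorname{Tr}(pw)}{t}\,p\Big\|_1\le14N^{3/4}\varepsilon^{1/2}. \tag{3.3}$$

Let $\beta_1\ge\dots\ge\beta_t$ be the eigenvalues of $pwp$ on the range of $p$, with mean $\bar\beta$. Then $V=\sum|\beta_i-\bar\beta|$. Let $P_0$ be the spectral projection of $Y$ for the eigenvalues above $J$, and let $j_0$ be its rank. For $u>0$ put
$$\eta_j=F_j(Y+uw)+F_j(Y-uw)-2F_j(Y).$$
By convexity, every $\eta_j\ge0$.

Fix $1\le j\le t$. Let $P_+,P_-\le p$ project onto $j$ top and $j$ bottom eigenvectors of $pwp$ in the range of $p$. Use $P_0+P_\pm$ as a test projection for $F_{j_0+j}(Y\pm uw)$. We have $\operatorname{Tr}(P_\pm Y)\ge j\sigma$ and $F_{j_0+j}(Y)\le\operatorname{Tr}(P_0Y)+j(1+\varepsilon)\sigma$. Therefore
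$$\eta_{j_0+j}\ge u\sum_{i=1}^j(\beta_i-\beta_{t+1-i})-2t\varepsilon\sigma .$$
Moreover,
$$\sum_{j=1}^t\sum_{i=1}^j(\beta_i-\beta_{t+1-i})=\sum_i(t+1-2i)\beta_i=\tfrac12\sum_{i,i'}|\beta_i-\beta_{i'}|\ge\tfrac t2V .$$
By (3.1) and monotonicity of eigenvalues, $s_{j_0+j}\ge2\sigma/3$ for $1\le j\le t$. Applying (3.2) to $uH$ gives
$$4N^{3/2}u^2\ge\sum_js_j\eta_j\ge\frac{2\sigma}3\Big(\frac{utV}2-2t^2\varepsilon\sigma\Big).$$
With $u=\theta\sigma t$, this reads $V\le12N^{3/2}\theta+4\varepsilon/\theta$. Minimizing over $\theta>0$ proves (3.3), since $2\sqrt{48}<14$.

**Step 3: a capacity bound.** With $p$ and $t$ as in Step 2, we claim that every projection $q$ satisfies
$$\sum_a\|qx_ap\|^2\le\frac{\operatorname{Tr}q}{t}+\frac1{4k}. \tag{3.4}$$

Put $c_{ab}=\operatorname{Tr}(px_ax_b)/t$. Each matrix unit of $M_N$ equals $H_1+iH_2$ with $H_1,H_2$ Hermitian and $\|H_1\|+\|H_2\|\le\sqrt2$. So (3.3) gives
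$$\|px_ax_bp-c_{ab}\,p\|_1\le20N^{3/4}\varepsilon^{1/2}.$$
Let $U$ be the row $(x_1p,\dots,x_Np)$. Summing over the $N^2$ entries and using $N\le k^2$, we obtain
$$U^*U=c\otimes p+Z,\qquad\|Z\|_1\le20N^{11/4}\varepsilon^{1/2}\le\frac1{4k}.$$
For $v\in\mathbb C^N$, orthonormality gives
$$\langle v,cv\rangle=t^{-1}\Big\|\sum_bv_bx_bp\Big\|^2\le t^{-1}|v|^2 .$$
Thus $U^*U\le t^{-1}+Z$, and so $\operatorname{Tr}(U^*U-t^{-1})_+\le1/(4k)$. The operator $UU^*$ has the same nonzero eigenvalues, so it satisfies the same bound. The left side of (3.4) is $\operatorname{Tr}(qUU^*)$, and the claim follows.

**Step 4: counting.** Write $P=p_1+\dots+p_l$ with $l\le k-1$. Here each $p_i$ is as in Step 2, and we order them so that $\operatorname{Tr}p_1\ge\dots\ge\operatorname{Tr}p_l$. The numbers $n_{ij}=\sum_a\|p_jx_ap_i\|^2$ are symmetric in $i,j$, because $x_a=x_a^*$.

Apply (3.4) with $p=p_i$, first with $q=\sum_{j\ge i}p_j$ and then with $q=\sum_{j>i}p_j$. This gives
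$$\sum_a\|Px_aP\|^2=\sum_i\Big(\sum_{j\ge i}n_{ij}+\sum_{j>i}n_{ij}\Big)\le\sum_{i=1}^l\Big(2(l-i)+1+\frac1{2k}\Big)\le l^2+\tfrac12\le N-\tfrac12 .$$
For self-adjoint $x$ we have $\|x\|^2\le\|PxP\|^2+2\|(1-P)x\|^2$. Summing over the $x_a$ and using (3.1),
$$\tfrac12\le2\operatorname{Tr}\big((1-P)Y(I)\big)\le4\operatorname{Tr}\big((1-P)Y\big).\qquad∎$$

**Proof of Theorem A.** Take $L=\Delta$. Let $x_1,\dots,x_N\in B$ be orthonormal self-adjoint eigenvectors for $\lambda_1,\dots,\lambda_N$, and let $X$ be the column they form. Take $G$ and $Y\in B$ from Proposition 3.1. Since $Y^{1/2}=|G^{1/2}X|$, Lemma 2.1 gives
$$\mathcal E(Y^{1/2})\le2\,\mathcal E(G^{1/2}X)=2\sum_aG_{aa}\lambda_a\le3k^2\lambda_N. \tag{3.5}$$

Put $\ell=\varepsilon/4$ and divide $(0,\infty)$ into the *cells* $[e^{j\ell},e^{(j+1)\ell})$, $j\in\mathbb Z$. Note that $e^{3\ell}\le1+\varepsilon$. The *mass* of a set $U\subset(0,\infty)$ is $\operatorname{Tr}(1_U(Y)Y)$. Call a cell *heavy* if its mass is at least $1/(32k)$, and *light* otherwise.

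We claim that there are sets $U_1,\dots,U_k$, each of mass at least $1/(32k)$, such that the sets $\log U_i$ are pairwise at distance at least $\ell$.

Take a maximal family of pairwise nonadjacent heavy cells. If it has at least $k$ members, the claim holds. Otherwise, these cells and their neighbours cover all heavy cells. Their union splits into at most $k-1$ disjoint intervals, each consisting of at most three cells. By Proposition 3.1, the light cells have total mass at least $1/8$. So the light cells with $j$ of one parity have total mass at least $1/16$. Group them greedily into sets of mass in $[\frac1{32k},\frac1{16k})$. This produces at least $k$ sets, and the claim follows.

Define $f_i(0)=0$ and, for $s>0$,
$$f_i(s)=s\,\Big(1-\frac2\ell\operatorname{dist}(2\log s,\log U_i)\Big)_+ .$$
Then $f_if_j=0$ for $i\ne j$, and $f_i$ has Lipschitz constant at most $1+4/\ell\le17/\varepsilon$. The elements $z_i=f_i(Y^{1/2})\in B$ are disjoint, and $\|z_i\|^2\ge1/(32k)$. By (2.1) and (3.5),
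$$\frac{\mathcal E(z_i)}{\|z_i\|^2}\le32k\cdot\frac{289}{\varepsilon^2}\cdot3k^2\lambda_N\le2\cdot10^{12}\,k^{29}\lambda_N .$$
Thus $\Lambda_k(\Delta)\le2\cdot10^{12}k^{29}\lambda_N$, and Lemma 2.2 completes the proof. ∎

## 4. Proof of Theorem B

**Part (1).** A trace-preserving \*-automorphism $A$ with $A^2=\mathrm{id}$ defines a $1$-regular undirected tracial quantum graph, because $\mathrm m(A\otimes A)\mathrm m^\dagger=A\,\mathrm m\mathrm m^\dagger$.

Take $B=M_{k-1}\oplus M_{k-1}$, and let $A$ swap the two summands. Then $\ker\Delta\cong M_{k-1}$ has dimension $N-1$. It does not contain $k$ nonzero orthogonal projections, so $\rho_k>0$. For the same reason $\gamma_k>0$, so the index in Theorem C is also optimal.

**Part (2).** We use the mod 2 homology covers of Arzhantseva, Guentner and Špakula [AGS]. We combine them with the standard principle that an $L^2\to L^4$ bound forces small sets to expand.

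We need Haagerup's inequality [Haa]. It states that if $x$ in the group algebra of a free group is supported on words of length $j$, then its operator norm in the regular representation is at most $(j+1)\|x\|_{L^2}$. In this section, $\tau$ is the normalized trace of a group algebra, $L^p$ norms are taken with respect to $\tau$, and $u_g$ denotes the unitary of a group element $g$.

Put $R=\lfloor(k/4)^{1/3}\rfloor-1\ge1$. Then $k\ge4(R+1)^3$ and $R\ge\frac13(k/4)^{1/3}$.

**Step 1: a finite group.** Let $F$ be the free group on $M$ generators. By residual finiteness, there is a finite quotient $\pi:F\to\Gamma_0$ whose kernel contains no nontrivial word of length at most $4R$. Its Cayley graph, with edge set $E$, has no cycle of length at most $4R$.

A word $w$ spells a path starting at the identity. Let $c(w)\in\mathbb Z_2^E$ record the edges that this path traverses an odd number of times. Then $w\mapsto(c(w),\pi(w))$ is a homomorphism $F\to\mathbb Z_2^E\rtimes\Gamma_0$. Let $\Gamma$ be its image. For $g\in\Gamma$, let $|g|$ be the Hamming weight of $c(g)$. We record three facts.

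* The function $g\mapsto e^{-|g|/R}$ is positive definite. Indeed, $|g^{-1}h|$ is the Hamming distance between $c(g)$ and $c(h)$. The corresponding kernel on $\mathbb Z_2^E$ is a tensor power of a positive $2\times2$ matrix.
* The generators give $M$ distinct elements with $|g|=1$.
* If $|g|\le R$, then $g$ is the image of a word of length at most $R$. Indeed, $c(g)$ is then a forest. Its odd-degree vertices are the identity and $\pi(g)$, or there are none if these coincide. So $c(g)$ is a path between them, possibly empty, and the word along this path maps to $g$.

Let $x\in\mathbb C[\Gamma]$ be supported on $\{|g|\le R\}$, and lift it to $\tilde x$ supported on the $R$-ball of $F$. The $L^2$ and $L^4$ norms are unchanged, since they involve only words of length at most $4R$. Haagerup's inequality and Cauchy–Schwarz give $\|\tilde x\|_{\rm op}\le(R+1)^{3/2}\|x\|_{L^2}$. Hence
$$\|x\|_{L^4}\le(R+1)^{3/4}\|x\|_{L^2}. \tag{4.1}$$

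**Step 2: a quantum graph.** Let $Z=\mathbb Z_2^m$ with $m$ large. Put $\Gamma'=\Gamma\times Z$ and $B=\mathbb C[\Gamma']$, with the state $\tau$. Here $\mathrm m^\dagger u_\gamma=\sum_{\alpha\beta=\gamma}u_\alpha\otimes u_\beta$ and $\delta^2=|\Gamma'|$. Hence every projection $P=\sum\hat P(\gamma)u_\gamma$ with real coefficients defines an undirected tracial quantum graph by
$$Au_\gamma=|\Gamma'|\,\hat P(\gamma)\,u_\gamma .$$
It is regular of degree $d=|\Gamma'|\hat P(e)$.

We choose $P$ at random. The element $b=\sum_ge^{-|g|/R}u_g\in\mathbb C[\Gamma]$ is positive. For each character $\chi$ of $Z$, take an independent uniform variable $\xi_\chi\in[0,\|b\|_{\rm op}]$ and put $P_\chi=1_{(\xi_\chi,\infty)}(b)$. This projection is a real polynomial in $b$, and its expectation is $b/\|b\|_{\rm op}$. Let $P=\sum_\chi P_\chi\otimes e_\chi$, where the $e_\chi$ are the minimal projections of $\mathbb C[Z]$. Then
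$$\hat P(g,z)=|Z|^{-1}\sum_\chi\chi(z)\hat P_\chi(g).$$
This is an average of $|Z|$ independent variables in $[-1,1]$. Its mean is $a_0(g,z)/\|b\|_{\rm op}$, where
$$a_0(g,z)=1_{z=0}\;e^{-|g|/R}.$$
Apply Hoeffding's inequality and a union bound over the $|\Gamma||Z|$ coefficients. As $m\to\infty$, the largest deviation from the means tends to zero in probability. So we may fix $m$ and $P$ such that $\dim B\ge\max(M,N)$, $d>0$, and
$$d^{-1}Au_\gamma=a(\gamma)u_\gamma,\qquad\max_\gamma|a(\gamma)-a_0(\gamma)|\le\min\big(\tfrac1{20},\tfrac1R\big).$$

**Step 3: the estimates.** The $M$ generators give
$$\lambda_M\le d\big(1-e^{-1/R}+\tfrac1R\big)\le\frac{2d}R\le10\,k^{-1/3}d .$$

Among any $k$ nonzero orthogonal projections there is one, say $p$, with $\tau(p)\le1/k$. Let $x$ be the orthogonal projection of the vector $p$ onto $\operatorname{span}\{u_{(g,0)}:|g|\le R\}$. By Hölder's inequality and (4.1),
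$$\|x\|_{L^2}^2=\tau(x^*p)\le(R+1)^{3/4}\,\|x\|_{L^2}\,\tau(p)^{3/4}.$$
So $\|x\|_{L^2}^2\le(R+1)^{3/2}\tau(p)^{3/2}\le\tau(p)/2$. On the remaining basis vectors $a_0\le e^{-1}$. Therefore
$$\frac{\varphi(p)}d=1-\frac{\tau(pA(p))}{d\,\tau(p)}\ge1-\frac{1+e^{-1}}2-\frac1{20}>\frac14 .\qquad∎$$

## 5. Proof of Theorem C

Formula (2.1) is not available for $L=r-T$, so we cannot use Lipschitz functional calculus as in Section 3. We work with Lemma 2.1 alone. Theorem C follows from Lemma 2.2 and the next result.

**Theorem 5.1.** *Every admissible $L$ satisfies $\Lambda_k(L)\le(8k)^{13k}\nu_N$.*

### 5.1 Making almost disjoint tuples disjoint

We regard tuples as columns. Inverses of positive elements are taken on their supports. For a column $X=(x_1,\dots,x_l)$ with $h=|X|$, polar decomposition gives
$$|X^*|_{ij}=x_ih^{-1}x_j^* .$$

Call a map $\Theta$ between tuples *$C$-bounded* if, for all $y$ and $y'$,
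$$\mathcal E(\Theta y)\le C\,\mathcal E(y)\qquad\text{and}\qquad\|\Theta y-\Theta y'\|^2\le C\|y-y'\|^2 .$$
The matrix $|X^*|$ is self-adjoint, so its off-diagonal entries occur in adjoint pairs. Lemma 2.1 therefore shows that
$$X\longmapsto\big(x_ih^{-1}x_l^*\big)_{i<l}\quad\text{is $1$-bounded.} \tag{5.1}$$

**Lemma 5.2.** *Let $C_l=20^{\lceil\log_2l\rceil}$. There is a $C_l$-bounded map $\Theta$ from $l$-tuples of positive elements to disjoint $l$-tuples that fixes every disjoint tuple. For every projection $q\in B$, it maps tuples in $qBq$ to tuples in $qBq$.*

*Proof.* For $l=1$ take the identity. Otherwise split the indices into sets $I_+$ and $I_-$ of size at most $\lceil l/2\rceil$. Given $y$, put
$$a^{\pm}=\Big(\sum_{i\in I_\pm}y_i^2\Big)^{1/2},\qquad s=a^+-a^- .$$
For $i\in I_\pm$ put
$$w_i=y_i\big((a^\pm)^2+s_\pm^2\big)^{-1/2}s_\pm,\qquad y_i'=\sqrt2\,|w_i| .$$

By Lemma 2.1, the map $y\mapsto(a^+,a^-)$ is $2$-bounded, and hence $y\mapsto(s_+,s_-)$ is $4$-bounded. Applying (5.1) to the two columns $((y_i)_{i\in I_\pm},s_\pm)$ shows that $y\mapsto w$ is $5$-bounded. So $y\mapsto y'$ is $20$-bounded.

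For $i\in I_\pm$, the support of $y_i'$ lies under that of $s_\pm$. The supports of $s_+$ and $s_-$ are orthogonal. If $y$ is disjoint, then $s_\pm=a^\pm$ and $w_i=y_i/\sqrt2$, so $y'=y$. All these operations preserve corners $qBq$. To finish, apply the inductively constructed maps to the two halves of $y'$. ∎

**Lemma 5.3.** *Let $y$ be an $l$-tuple of positive elements. Put $h=(\sum y_i^2)^{1/2}$ and $\omega^2=\sum_{i\ne j}\|y_ih^{-1}y_j\|^2$. Then*
$$\|\Theta y-y\|\le6l\sqrt{C_l}\;\omega .$$

*Proof.* Put $a=\sum_{i=1}^l i\,h^{-1}y_i^2h^{-1}$. The sum $\sum_ih^{-1}y_i^2h^{-1}$ is the support projection of $h$. Hence
$$(a-j)y_j=\sum_{i\ne j}(i-j)\,(h^{-1}y_i)(y_ih^{-1}y_j).$$
The row $(h^{-1}y_i)_i$ is a contraction, so $\sum_j\|(a-j)y_j\|^2\le l^2\omega^2$.

Let $P_j=1_{(j-1/2,\,j+1/2)}(a)$ and $y_j^\circ=P_jy_jP_j$. The tuple $y^\circ$ is disjoint, and
$$\|y-y^\circ\|^2\le2\sum_j\|(1-P_j)y_j\|^2\le8\sum_j\|(a-j)y_j\|^2\le8l^2\omega^2 .$$
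Since $\Theta y^\circ=y^\circ$, we get $\|\Theta y-y\|\le(\sqrt{C_l}+1)\|y-y^\circ\|\le6l\sqrt{C_l}\,\omega$. ∎

### 5.2 Adding one piece

Let $S_m$ be the minimum of $\sum_i\mathcal E(g_i)$ over disjoint $m$-tuples of unit vectors. Then $S_1=\nu_1$ and $\Lambda_k(L)\le S_k$.

**Proposition 5.4.** *Suppose $m^2+1\le\dim B$. Put $l=m+1$ and $\kappa=576\,l^2C_l$. Then*
$$S_{m+1}\le1024\,\kappa^2\,(S_m+\nu_{m^2+1}).$$

*Proof.* Write $S=S_{m+1}$ and $\alpha=S_m+\nu_{m^2+1}$. Suppose that $S>1024\kappa^2\alpha$. In particular $S>0$ and $S_m\le S/2$. Let $(g_1,\dots,g_m)$ attain $S_m$, and let $p_i$ be the support of $g_i$.

For projections $p,q$, let $n(p,q;t)$ be the number of eigenvalues at most $t$ of the compression of $L$ to the complex space $pBq$. Taking adjoints shows that $n(p,q;t)=n(q,p;t)$.

**Step 1: diagonal corners.** For $z\in p_iBp_i$, let $z^\perp$ be its component orthogonal to $g_i$. We claim that
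$$\|z^\perp\|^2\le4\,\mathcal E(z)/S. \tag{5.2}$$

This is trivial if $p_iBp_i$ is one-dimensional, so assume it is not. By minimality, $g_i$ is a lowest eigenvector of the compression of $L$ to $p_iBp_i$. Let $\nu'$ be the second eigenvalue of this compression.

Consider the unit circle in the real span of the first two self-adjoint eigenvectors. By the intermediate value theorem, it contains a point $w$ with $\|w_+\|^2=\|w_-\|^2=\frac12$. Replace $g_i$ by the pair $\sqrt2w_+,\sqrt2w_-$. Lemma 2.1 gives $S\le S_m+2\nu'$. So $\nu'\ge S/4$, which proves (5.2).

**Step 2: all corners.** We claim that
$$n(p_i,p_j;S/256)\le1\qquad\text{for all }i,j. \tag{5.3}$$

Suppose that $z_1,z_2\in p_iBp_j$ are orthonormal with $\mathcal E(z_a)\le S/256$. Let $Z$ be the column $(z_1,z_2)$, and let $v_1,v_2$ be the rows of $|Z^*|\in M_2(p_iBp_i)$. Then $v_av_b^*=z_az_b^*$ and $\|v_a\|=1$. By Lemma 2.1 and (5.2), applied entrywise,
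$$\|v_1^\perp\|^2+\|v_2^\perp\|^2\le\tfrac1{16}.$$
The entries of $v_a-v_a^\perp$ are multiples of $g_i$. Hence, for some $c\in\mathbb C$,
$$z_1z_2^*=c\,g_i^2+e,\qquad\|e\|_1\le\|v_1^\perp\|+\|v_2^\perp\|\le\sqrt2/4 .$$
Since $\operatorname{Tr}(z_1z_2^*)=0$ and $\operatorname{Tr}g_i^2=1$, we have $|c|\le\|e\|_1$. Thus $\|z_1z_2^*\|_1\le\sqrt2/2$.

On the other hand, $|z_a|\in p_jBp_j$ is a positive unit vector, so $\langle g_j,|z_a|\rangle\ge0$. By Lemma 2.1 and (5.2), its component orthogonal to $g_j$ has squared norm at most $1/32$. Using the polar decompositions of $z_1$ and $z_2$,
$$\|z_1z_2^*\|_1\ge\operatorname{Tr}(|z_1||z_2|)\ge\tfrac{31}{32}-\tfrac1{32}>\tfrac{\sqrt2}2 .$$
This contradiction proves (5.3).

**Step 3: every low-energy vector meets the pieces.** Let $S_m\le t<S/(12C_l)$, and put $g=\sum g_i$. For $x\in B$ define
$$h=(g^2+xx^*)^{1/2},\qquad w_i(x)=g_ih^{-1}x .$$
Each $w_i$ is odd in $x$. It is continuous by (5.1), applied to the column $(g_1,\dots,g_m,x^*)$. We claim that if $\|x\|=1$ and $\mathcal E(x)\le t$, then
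$$\sum_i\mathcal E(w_i(x))\le2t,\qquad\xi^2:=\sum_i\|w_i(x)\|^2\ge\frac1\kappa. \tag{5.4}$$

The first inequality follows from (5.1). For the second, consider the tuple of positive unit vectors $y=(g_1,\dots,g_m,|x^*|)$. It satisfies $(\sum y_i^2)^{1/2}=h$ and
$$\sum_i\big\|g_ih^{-1}|x^*|\big\|^2=\big\|gh^{-1}|x^*|\big\|^2=\xi^2 .$$
Put $g'=gh^{-1}g$. The square root is operator monotone, so $g\le h$, and therefore $0\le g'\le g$. Also
$$\|g'\|^2+\xi^2=\operatorname{Tr}\big(gh^{-1}(g^2+xx^*)h^{-1}g\big)=\|g\|^2 .$$
Since $\langle g',g-g'\rangle\ge0$, it follows that $\|g-g'\|^2\le\xi^2$. For distinct $i,j\le m$ we have $g_ih^{-1}g_j=p_i(g'-g)p_j$. So the quantity $\omega$ of Lemma 5.3 satisfies $\omega^2\le3\xi^2$.

Suppose that $\xi^2<1/\kappa$. Then Lemma 5.3 gives $\|\Theta y-y\|\le12l\sqrt{C_l}\,\xi\le\frac12$. Every entry of the disjoint tuple $\Theta y$ therefore has norm at least $\frac12$. Normalizing the entries gives
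$$S\le4C_l\,\mathcal E(y)\le4C_l(S_m+2t)\le12C_l\,t .$$
This contradicts the choice of $t$, and (5.4) follows.

**Step 4: counting.** For $t$ as in Step 3 and any projection $q\in B$, we claim that
$$n(1,q;t)\le\sum_in(p_i,q;2\kappa t). \tag{5.5}$$

Let $V\subset Bq$ and $V_i\subset p_iBq$ be the spectral subspaces counted on the two sides. If $x\in V$, then $w_i(x)\in p_iBq$. Suppose that $\dim V>\sum_i\dim V_i$. The map $x\mapsto(\operatorname{Proj}_{V_i}w_i(x))_i$ is continuous and odd on the unit sphere of $V$. By the Borsuk–Ulam theorem it vanishes at some $x$. For this $x$, every nonzero $w_i(x)$ satisfies $\mathcal E(w_i(x))>2\kappa t\|w_i(x)\|^2$. This contradicts (5.4) and proves (5.5).

The assumption $S>1024\kappa^2\alpha$ allows both $t=\alpha$ and $t=2\kappa\alpha$ in (5.5). It also gives $4\kappa^2\alpha\le S/256$. Using (5.5), symmetry, (5.5) again, and finally (5.3),
$$m^2+1\le n(1,1;\alpha)\le\sum_in(1,p_i;2\kappa\alpha)\le\sum_{i,j}n(p_j,p_i;4\kappa^2\alpha)\le m^2 .$$
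This is a contradiction. ∎

**Proof of Theorem 5.1.** We have $C_l\le20\,l^{9/2}$, and hence $2048\,\kappa^2\le(8l)^{13}$. For $m\le k-1$, Proposition 5.4 gives
$$\max(S_{m+1},\nu_N)\le(8k)^{13}\max(S_m,\nu_N).$$
Start from $S_1=\nu_1\le\nu_N$ and iterate. ∎

## 6. Bipartiteness

Assume $\dim B\ge2$, and let $\mu_{\min}$ be the least eigenvalue of $A$. Define
$$\beta=\min\big\{r-\langle y,Tz\rangle:\ (y,z)\text{ disjoint},\ \|y\|=\|z\|=1\big\}.$$
For self-adjoint $x$, positivity of $T$ gives $|\langle x,Tx\rangle|\le\langle|x|,T|x|\rangle$. So $T$ has norm $r$. A disjoint pair of unit vectors with $\langle y,Tz\rangle=r$ therefore satisfies $Tz=ry$ and $Ty=rz$. Its two supports are the sides of a bipartite component of spectral radius $r$. We call such a pair *bipartite*.

For classical graphs, Liu [Liu] proved multiway inequalities at the bottom of the spectrum. The following elementary proposition shows that only the first of these has a quantum analogue.

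**Proposition D.**

1. *Every undirected quantum graph with $\dim B\ge2$ satisfies $\beta\le r+\mu_{\min}\le2\beta$.*
2. *For every $j\ge1$ there is a $1$-regular undirected tracial quantum graph in which $-1$ has multiplicity $2j$, but no two bipartite pairs have orthogonal supports.*

*Proof.* (1) Let $(y,z)$ attain $\beta$, and put $x^\pm=(y\pm z)/\sqrt2$. Then
$$\mu_{\min}\le\langle x^-,Tx^-\rangle=\langle x^+,Tx^+\rangle-2\langle y,Tz\rangle\le-r+2\beta .$$
For the other inequality, note that $\beta\le r$, so we may assume $\mu_{\min}<0$. Let $x$ be a self-adjoint unit eigenvector for $\mu_{\min}$. Then
$$-\mu_{\min}\le2\langle x_+,Tx_-\rangle\le2(r-\beta)\|x_+\|\|x_-\|\le r-\beta .$$

(2) Take $B=M_{j+1}$ and $A(x)=uxu$, where $u=\operatorname{diag}(1,-1,\dots,-1)$. The eigenvalue $-1$ has multiplicity $2j$. If $(y,z)$ is a bipartite pair, then $v=y-z$ is nonzero, self-adjoint and anticommutes with $u$. Thus $v=\xi e_1^*+e_1\xi^*$ for some nonzero $\xi\perp e_1$. So $e_1$ lies in the range of $v$, and hence in the support of every bipartite pair. ∎
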